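\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Typed variable words and countable ordinals]{Typed variable words and a short proof of the dual Ramsey theorem for countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dual Silver and dual Ramsey theorems of Kawach and Todorcevic for countable limit ordinals, and of their theorem that alternating equivalence relations form topological Ramsey spaces. We work over a finite alphabet and record the alternation by giving each variable a type. One argument covers all ordinals and all patterns of alternation, and the only Ramsey-theoretic result it assumes is the finite Hales-Jewett theorem.
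\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem was extended from colourings of finite sets to Borel colourings of infinite sets by Galvin and Prikry \cite{GP}, and to analytic colourings by Silver \cite{S}. Ellentuck \cite{E} explained both results by identifying the Ramsey property with the property of Baire in a suitable topology. Carlson and Simpson \cite{CS} developed the dual theory, in which subsets of $\omega$ give way to equivalence relations on $\omega$. Write $F \leq E$, and call $F$ a \emph{coarsening} of $E$, if each class of $E$ lies inside a class of $F$. In the form given in \cite[Chapter 5.6]{T}, their theorem reads as follows.

\begin{thm}[Dual Silver theorem]
Let $\E_\infty$ consist of the equivalence relations on $\omega$ with infinitely many classes. Any finite Souslin measurable colouring of $\E_\infty$ is constant on $\{G \in \E_\infty : G \leq F\}$ for some $F \in \E_\infty$.
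\end{thm}

Kawach and Todorcevic \cite{KT} extended this to all countable limit ordinals, and our purpose is to give a simpler proof of their result. To state it, let $\alpha = \omega \cdot \beta$ with $1 \leq \beta < \omega_1$, so that $\alpha$ consists of consecutive copies of $\omega$ indexed by $\beta$. A \emph{pattern} is a surjection with domain $\omega$ all of whose fibres are infinite. Given a pattern $\sigma : \omega \to \beta$, list $\alpha$ as $\gamma_0 \prec \gamma_1 \prec \cdots$, where $\gamma_n$ is the least element of copy $\sigma(n)$ not listed before. For $1 \leq k \leq \infty$, let $\E^\sigma_k(\alpha)$ be the set of equivalence relations on $\alpha$ with $k$ classes such that:
\begin{enumerate}[(a)]
\item the least ordinal in each class is also its $\prec$-least element;
\item when these least elements are numbered $0, 1, 2, \dots$ in $\prec$-increasing order, the one numbered $j$ lies in copy $\sigma(j)$.
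\end{enumerate}
We write $\E^\sigma_k(\alpha) \restriction F$ for the set of coarsenings of $F$ in $\E^\sigma_k(\alpha)$.

\begin{thm}\label{main}
Let $\alpha = \omega \cdot \beta$ be a countable limit ordinal, $\sigma : \omega \to \beta$ a pattern, and $c$ a finite Souslin measurable colouring of $\E^\sigma_\infty(\alpha)$. Then every $E \in \E^\sigma_\infty(\alpha)$ has a coarsening $F \in \E^\sigma_\infty(\alpha)$ such that $c$ is constant on $\E^\sigma_\infty(\alpha) \restriction F$.
\end{thm}

Measurability may refer to any of the three topologies used in \cite{KT}; they are recalled in Section 2. Theorems 1.3 and 1.4 of \cite{KT} are two cases of Theorem \ref{main}. For $\beta = l < \omega$ and $\sigma(j) = j \bmod l$, our collection is their $\E_\infty(\omega \cdot l)$. For a bijection $f : \omega \to \beta$ and $\sigma(j) = f(\nu_2(j+1))$, with $\nu_2$ the $2$-adic valuation, it is their $\E^f_\infty(\alpha)$. (These collections are called optimal in \cite{KT}, in reference to an informal discussion of the need for (a) and (b).) We also recover the topological Ramsey spaces of \cite{KT} in Theorem \ref{space}, and the dual Ramsey theorem for $\alpha$ in Corollary \ref{finite}.

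The difficulty lies in a pigeonhole principle. In \cite{KT} a letter codes a whole block of equivalence classes, whose length is fitted to the periodicities of $\sigma$. For $\omega \cdot l$ this reduces the problem to the left-variable Hales-Jewett theorem. For $\alpha \geq \omega^2$ the blocks must grow, and a version of that theorem for infinite alphabets is proved with minimal idempotent ultrafilters. Here a letter codes a single class. We give the $j$th class the \emph{type} $\sigma(j)$, confine each variable to positions of one type, and ask only that there be infinitely many variables of every type. A variable of any desired type is then produced by applying the finite Hales-Jewett theorem to positions of that type, and the order prescribed by $\sigma$ is restored at the end by discarding variables. This removes the block coding, the arithmetic of $\sigma$, the infinite alphabets, the ultrafilters and the division into two ranges of ordinals.

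Apart from the use of types, the methods are known. Section 3 adapts the combinatorial proof of the left-variable theorem, which goes back to Carlson and Simpson \cite{CS} and uses a notion of largeness in the style of Baumgartner \cite{B}. The closest treatment is that of Karagiannis \cite{K}, who also handles increasing sequences of finite alphabets without ultrafilters; see \cite{BCD} for a related theorem on trees. The coding of equivalence relations by words is that of \cite{CS} and \cite[Lemma 5.69]{T}. From \cite{KT} we take the transfer from $\omega$ to $\alpha$ and the device of replacing a forbidden letter by a default one. The passage from the pigeonhole principle to measurable colourings is the usual argument of \cite{GP, E}. We write it out instead of checking the axioms of the Abstract Ellentuck Theorem of \cite{T}, which is quoted in \cite{KT}.

Section 2 fixes notation and states the two classical theorems that we assume. Section 3 proves the partition theorem for typed variable words. In Section 4 we apply it to alternating equivalence relations and deduce the results for ordinals.

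\section{Preliminaries}

\subsection{Topological Ramsey spaces}

For $E \in \E_\infty$, let $E_0, E_1, \dots$ be the classes of $E$, ordered by their minima $p_0(E) < p_1(E) < \cdots$. Let $r_n(E)$ be the restriction of $E$ to the set $p_n(E) = \{0, \dots, p_n(E) - 1\}$. Given $\R \subseteq \E_\infty$, put $\AR = \{r_n(E) : E \in \R,\ n < \omega\}$, and let $|a|$ be the number of classes of $a \in \AR$. For $a \in \AR$ and $E \in \R$, put
\[
[a,E] = \{F \in \R : F \leq E,\ r_{|a|}(F) = a\}, \qquad r_m[a,E] = \{r_m(F) : F \in [a,E]\}.
\]
If $F \in [a,E]$ and $m \geq |a|$, then $F \in [r_m(F), F] \subseteq [a,E]$. So the sets $[a,E]$ form a base for a topology on $\R$, the \emph{Ellentuck topology}, which we use unless we say otherwise. It refines the metrizable topology generated by the sets $\{F : r_{|a|}(F) = a\}$ and the product topology inherited from $2^{\omega \times \omega}$.

\begin{defi}
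A set $\X \subseteq \R$ is \emph{Ramsey} if every non-empty $[a,E]$ contains an $F$ such that $[a,F]$ is contained in or disjoint from $\X$. It is \emph{Ramsey null} if $[a,F]$ can always be taken disjoint from $\X$. We call $(\R, \leq, r)$ a \emph{topological Ramsey space} if the Ramsey sets are exactly those with the property of Baire and the Ramsey null sets are exactly the meagre ones.
\end{defi}

The \emph{Souslin measurable} sets form the least field of sets containing the open sets and closed under the Souslin operation $(A_s)_{s \in \omega^{<\omega}} \mapsto \bigcup_{x \in \omega^\omega} \bigcap_n A_{x \restriction n}$. A colouring is Souslin measurable if its colour classes are. We use the following fact \cite[29.14]{Ke}.

\begin{thm}[Nikod\'ym]\label{nik}
In any topological space, the sets with the property of Baire are closed under the Souslin operation.
\end{thm}

Hence a set which is Souslin measurable for any of our three topologies has the property of Baire in the Ellentuck topology.

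\subsection{The Hales-Jewett theorem}

Let $L$ be a finite non-empty alphabet and $W_L$ the set of finite words over $L$, including the empty word. Concatenation is written as juxtaposition. Given a symbol $v \notin L$, a \emph{variable word} in $v$ is a finite word $x$ over $L \cup \{v\}$ in which $v$ occurs. Substituting $\lambda \in L$ for $v$ throughout $x$ gives $x[\lambda] \in W_L$.

\begin{thm}[Hales-Jewett \cite{HJ}]\label{hj}
For every $q \geq 1$ there is $h \geq 1$ such that every $q$-colouring of $L^h$ is constant on $\{x[\lambda] : \lambda \in L\}$ for some variable word $x$ of length $h$.
\end{thm}

\section{An infinite Hales-Jewett theorem for typed variables}

Fix $L$ as above, a countable set $T$ of \emph{types}, a distinguished type $s \in T$, and distinct variables $v_t$ $(t \in T)$. From now on a variable word is a variable word in a single $v_t$, and $t$ is its \emph{type}. Let $x^* \in W_L$ be the part of $x$ before the first occurrence of its variable.

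The letters $X, Y, Z$ always denote sequences of variable words \emph{with infinitely many terms of each type}. For $X = (x_i)_{i < \omega}$, let $X_{\geq m} = (x_m, x_{m+1}, \dots)$ and
\begin{align*}
C_m(X) &= \{x_0[\lambda_0] \cdots x_{m-1}[\lambda_{m-1}] : \lambda_0, \dots, \lambda_{m-1} \in L\},\\
[X] &= \{w x_k^* : x_k \text{ has type } s \text{ and } w \in C_k(X)\}.
\end{align*}
Here $C_0(X)$ consists of the empty word. Note that $[X] \neq \emptyset$.

A \emph{reduction} of $x_m, \dots, x_k$ is a variable word $x'_m \cdots x'_k$ in which each $x'_i$ is either $x_i$ or $x_i[\lambda_i]$ for some $\lambda_i \in L$. Thus at least one term is unchanged, and all unchanged terms have the type of the reduction. Write $Y \leq X$ if $X$ can be cut into consecutive finite blocks so that the $i$th term of $Y$ is a reduction of the $i$th block. This relation is transitive, and $Y \leq X$ implies $[Y] \subseteq [X]$.

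One way to obtain $Y \leq X$ is by \emph{thinning}: keep a subsequence with infinitely many terms of each type, substitute letters into the other terms, and attach each resulting run of constant words to the front of the next kept term. By thinning we can make the types of the terms follow any given pattern $\omega \to T$.

\begin{thm}\label{words}
For every $D \subseteq W_L$ and every $X$ there is $Y \leq X$ such that $[Y]$ is contained in or disjoint from $D$.
\end{thm}

With only one type, this is the left-variable theorem in the form proved in \cite{CS}. Call $D$ \emph{large} on $X$ if it meets $[Y]$ for every $Y \leq X$. Call $D$ \emph{thick} on $X$ if for every $m$ there is $u \in [X_{\geq m}]$ with $C_m(X)u \subseteq D$. We show that a thick set contains some $[Y]$, and then that a large set is thick on some $Z \leq X$.

\begin{lem}\label{thick}
If $D$ is thick on $X$, then $[Y] \subseteq D$ for some $Y \leq X$.
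\end{lem}

\begin{proof}
We choose $0 = m_0 \leq k_0 < m_1 \leq k_1 < \cdots$. Given $m_j$, thickness provides
\[
u_j = x_{m_j}[\lambda_{m_j}] \cdots x_{k_j - 1}[\lambda_{k_j - 1}]\, x_{k_j}^*
\]
with $x_{k_j}$ of type $s$ and $C_{m_j}(X) u_j \subseteq D$. Take $m_{j+1}$ so large that some $x_i$ with $k_j \leq i < m_{j+1}$ has the same type as $x_j$. Now thin $X$ as follows: for each $j$, substitute $\lambda_i$ into $x_i$ when $m_j \leq i < k_j$, and substitute any letter into each $x_i$ of type $s$ with $k_j < i < m_{j+1}$. Every type is kept infinitely often, and the kept terms of type $s$ are exactly the $x_{k_j}$. So the resulting $Y$ satisfies $[Y] \subseteq \bigcup_j C_{m_j}(X) u_j \subseteq D$.
\end{proof}

For a variable word $z$, let $D/z = \{u \in W_L : z[\lambda]u \in D \text{ for all } \lambda \in L\}$.

\begin{lem}\label{step}
If $D$ is large on $X$ and $t \in T$, then there are $z$ of type $t$ and $Y$ such that $(z)^\frown Y \leq X$ and $D/z$ is large on $Y$.
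\end{lem}

\begin{proof}
By Lemma \ref{thick}, $W_L \setminus D$ is not thick on $X$. So there is $m$ such that
\begin{equation}\label{syn}
\text{for every } u \in [X_{\geq m}] \text{ there is } w \in C_m(X) \text{ with } wu \in D.
\end{equation}
Let $h$ be given by Theorem \ref{hj} for $|C_m(X)|$ colours, and choose $N$ so that exactly $h$ of $x_m, \dots, x_{N-1}$ have type $t$. For $\bar\lambda \in L^h$, form $e(\bar\lambda) \in W_L$ by substituting the entries of $\bar\lambda$ into these $h$ terms, substituting a fixed letter into the rest of $x_m, \dots, x_{N-1}$, and concatenating.

Let $u \in [X_{\geq N}]$. Each $e(\bar\lambda)u$ belongs to $[X_{\geq m}]$, so by \eqref{syn} we may colour $\bar\lambda$ with some $w \in C_m(X)$ such that $w e(\bar\lambda) u \in D$. Theorem \ref{hj} gives a single $w$ and a type $t$ reduction $x$ of $x_m, \dots, x_{N-1}$ with $w x[\lambda] u \in D$ for all $\lambda \in L$. That is, $u \in D/(wx)$.

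Thus $[X_{\geq N}]$ is covered by the finitely many sets $D/z$, where $z$ is a type $t$ reduction of $x_0, \dots, x_{N-1}$. One of them is large on some $Y \leq X_{\geq N}$, as required. Otherwise we could avoid them one after another and reach $Y \leq X_{\geq N}$ with $[Y] = \emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{words}]
We may assume that $D$ is large on $X$. Starting from $D_0 = D$ and $X^0 = X$, use Lemma \ref{step} to choose $z_m$, of the same type as $x_m$, and $X^{m+1}$ such that $(z_m)^\frown X^{m+1} \leq X^m$ and $D_{m+1} = D_m / z_m$ is large on $X^{m+1}$. Let $Z = (z_m)_{m<\omega}$. For each $m$, the words $z_m, z_{m+1}, \dots$ are reductions of consecutive blocks of $X^m$, so $Z_{\geq m} \leq X^m$. Hence there is $u \in D_m \cap [Z_{\geq m}]$. But $u \in D_m$ says precisely that $C_m(Z)u \subseteq D$. So $D$ is thick on $Z \leq X$, and Lemma \ref{thick} applies.
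\end{proof}

\section{Alternating equivalence relations for arbitrary patterns}

Fix a pattern $\sigma : \omega \to T$, a partition $(P_t)_{t \in T}$ of $\omega$, and arbitrary sets $Q_t \subseteq \omega$ $(t \in T)$. Let
\[
\R = \{E \in \E_\infty : p_k(E) \in P_{\sigma(k)} \text{ and } E_k \subseteq Q_{\sigma(k)} \text{ for all } k\}.
\]
We call $\sigma(k)$ the type of the class $E_k$. The spaces in Theorems 3.1, 3.3, 5.1 and 5.3 of \cite{KT} all have this form, with $\sigma(k)$ equal to $k \bmod l$ or $\nu_2(k+1)$ and each $Q_t$ a union of pieces of the partition. Since the $P_t$ are disjoint, for $F \leq E$ in $\R$ and $k < \omega$ we have
\begin{equation}\label{min}
p_k(F) = p_j(E) \text{ for some } j \geq k \text{ with } \sigma(j) = \sigma(k).
\end{equation}

\begin{thm}\label{space}
$(\R, \leq, r)$ is a topological Ramsey space.
\end{thm}

We begin with the pigeonhole principle.

\begin{lem}\label{pigeon}
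If $[a,E] \neq \emptyset$, $n = |a|$ and $\OO \subseteq \AR$, then there is $F \in [a,E]$ such that $r_{n+1}[a,F]$ is contained in or disjoint from $\OO$.
\end{lem}

\begin{proof}
Replacing $E$ by a member of $[a,E]$, we assume $a = r_n(E)$. Let $L = \{0, \dots, n\}$, and say that $i \in L$ is \emph{allowed at} $j > n$ if $E_j \subseteq Q_{\sigma(i)}$.

We first dispose of a degenerate case, which cannot occur when $Q_{\sigma(0)} = \omega$. If no letter is allowed at some $j$, then $p_{n+1}(F) \leq p_j(E)$ for all $F \in [a,E]$. Choose $F \in [a,E]$ with $p_{n+1}(F)$ maximal. Every member of $r_{n+1}[a,F]$ is then a coarsening of $r_{n+1}(F)$ with the same domain and the same number of classes. So $r_{n+1}[a,F]$ is a singleton and we are done.

Now assume that some letter is allowed at each $j > n$. Number the positions of words, and the terms of sequences, starting from $n+1$. We read a letter $i$ at position $j$ as the instruction ``join $E_j$ to $E_i$'', first replacing $i$ by the least allowed letter if it is not allowed at $j$. For $u \in W_L$ occupying the positions $n < j < m$, let $b(u)$ be the relation obtained from $E$ by carrying out these instructions and restricting to $p_m(E)$. Apply Theorem \ref{words} with
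\[
s = \sigma(n+1), \qquad X = (v_{\sigma(j)})_{j > n}, \qquad D = \{u \in W_L : b(u) \in \OO\}
\]
to obtain $Y = (y_k)_{k > n}$. After thinning, we may assume that $y_k$ has type $\sigma(k)$.

At position $j$, the infinite word $y_{n+1} y_{n+2} \cdots$ carries either a letter or $v_{\sigma(j)}$. Define $F \leq E$ by carrying out the instructions given by its letters, which produces $F_0, \dots, F_n$, and by letting $F_k$, for $k > n$, be the union of the $E_j$ over the positions $j$ of the variable of $y_k$. All these $E_j$ have type $\sigma(k)$, so $F \in [a,E]$.

Let $G \in [a,F]$. By \eqref{min}, $p_{n+1}(G) = p_k(F)$ for some $k > n$ with $\sigma(k) = s$. We have $F_i \subseteq G_i$ for $i \leq n$, and each $F_h$ with $n < h < k$ lies in some $G_{\lambda_h}$ with $\lambda_h \in L$. As $G \in \R$, the letter $\lambda_h$ is allowed at every $j$ with $E_j \subseteq F_h$. Therefore
\[
r_{n+1}(G) = b\big(y_{n+1}[\lambda_{n+1}] \cdots y_{k-1}[\lambda_{k-1}]\, y_k^*\big).
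\]
The word on the right belongs to $[Y]$, which is contained in or disjoint from $D$.
\end{proof}

The rest of the proof is standard. It needs one amalgamation step, which makes fusion possible.

\begin{lem}\label{amalg}
If $G \in [b,E]$ and $b$ has domain $p_d(E)$, then there is $E' \in [r_d(E), E]$ with $[b,E'] \subseteq [b,G]$.
\end{lem}

\begin{proof}
Let $n = |b|$, so that $p_n(G) = p_d(E)$ and $n \leq d$. Keep $E_0, \dots, E_d$ apart, and place each $E_i$ with $i > d$ according to the class $G_k$ containing it. If $k \leq n$, join it to the class of $E$ with minimum $p_k(G)$. If $n < k \leq d$, join it to $E_k$. For $k > d$, let $E'_k = G_k$. By \eqref{min}, the points taken from $G_k$ always go to a class of type $\sigma(k)$, and they all exceed $p_d(E)$. Hence $E' \in [r_d(E), E]$.

Let $H \in [b,E']$ and $E_i \subseteq G_k$. The points $p_i(E)$ and $p_k(G)$ are $E'$-equivalent if $i \geq d$, and $b$-equivalent if $i < d$. In both cases they are $H$-equivalent, so $H \leq G$.
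\end{proof}

\begin{lem}\label{fusion}
For each $b \in \AR$, let some subsets of $\R$ be called $b$-good. Suppose that subsets of $b$-good sets are $b$-good, and that every non-empty $[b,E]$ contains a $G$ such that $[b,G]$ is $b$-good. Then every non-empty $[a,E]$ contains an $F$ such that $[b,F]$ is $b$-good whenever $|b| \geq |a|$.
\end{lem}

\begin{proof}
The hypotheses make the empty set $b$-good for every $b$. Take $F^{|a|} \in [a,E]$. Given $F^d$, only finitely many $b \in \AR$ have domain $p_d(F^d)$. Apply the hypothesis and Lemma \ref{amalg} to each in turn, skipping those whose basic set is already empty. This gives $F^{d+1} \in [r_d(F^d), F^d]$ such that $[b,F^{d+1}]$ is $b$-good for all these $b$.

The relations $r_d(F^d)$ extend one another, and their union $F$ satisfies $r_d(F) = r_d(F^d)$. Coarsening and membership in $\R$ can be checked on finite restrictions, so $F \in [a,E]$ and $F \leq F^d$ for all $d \geq |a|$. If $|b| \geq |a|$ and $[b,F] \neq \emptyset$, then by \eqref{min} the domain of $b$ is $p_d(F) = p_d(F^d)$ for some $d \geq |a|$. So $[b,F] \subseteq [b,F^{d+1}]$ is $b$-good.
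\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
We first show that an open set $\X$ is Ramsey. Let $[a,E] \neq \emptyset$. Call a set $b$-good if it is contained in $\X$ or has no member $H$ with $[b,H] \subseteq \X$. Lemma \ref{fusion} gives $F \in [a,E]$ such that, for $|b| \geq |a|$,
\begin{equation}\label{decide}
\text{if } [b,H] \subseteq \X \text{ for some } H \in [b,F], \text{ then } [b,F] \subseteq \X.
\end{equation}
Put $\OO = \{b : [b,F] \subseteq \X\}$. By Lemmas \ref{pigeon} and \ref{fusion}, there is $G \in [a,F]$ such that $r_{|b|+1}[b,G]$ is contained in or disjoint from $\OO$ whenever $|b| \geq |a|$. If $[a,G]$ misses $\X$, we are done. Otherwise take $H \in [a,G] \cap \X$. As $\X$ is open, there is a least $m \geq |a|$ with $[r_m(H), H] \subseteq \X$, and $r_m(H) \in \OO$ by \eqref{decide}. Suppose $m > |a|$, and let $b = r_{m-1}(H)$. Then $r_m[b,G]$ meets $\OO$, so it is contained in $\OO$. This gives $[b,H] \subseteq [b,G] \subseteq \X$, contrary to the choice of $m$. Hence $m = |a|$ and $[a,H] \subseteq \X$.

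Applying this to the complement of the closure shows that every nowhere dense set is Ramsey null. If $N_0 \subseteq N_1 \subseteq \cdots$ are nowhere dense, Lemma \ref{fusion} therefore gives $F \in [a,E]$ with $[b,F] \cap N_{|b|} = \emptyset$ whenever $|b| \geq |a|$. Each $H \in [a,F]$ lies in $[r_m(H), F]$ for all $m \geq |a|$, so $[a,F]$ misses $\bigcup_m N_m$. Thus meagre sets are Ramsey null. A set with the property of Baire agrees with an open set outside a meagre set, so it is Ramsey.

Conversely, Ramsey null sets are clearly nowhere dense, and a Ramsey set differs from its interior by a Ramsey null set.
\end{proof}

We now pass to ordinals.

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\gamma_n$ with $n$. Then $\prec$ becomes the usual order of $\omega$, and copy $t$ becomes $P_t = \sigma^{-1}\{t\}$. Put $T = \beta$ and $Q_t = \bigcup_{t' \geq t} P_{t'}$. The two orders on $\alpha$ agree within each copy. So a class whose $\prec$-least element lies in $P_t$ satisfies (a) exactly when it is contained in $Q_t$. Hence $\E^\sigma_\infty(\alpha) = \R$, and the topologies on $\E^\sigma_\infty(\alpha)$ are by definition those of $\R$. By Theorems \ref{nik} and \ref{space}, each colour class of $c$ is Ramsey. Treating the finitely many colours in turn, we find $F \in [\emptyset, E]$ such that $c$ is constant on $[\emptyset, F] = \E^\sigma_\infty(\alpha) \restriction F$.
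\end{proof}

The dual Ramsey theorem for $\alpha$, that is, Corollaries 3.7 and 5.6 of \cite{KT}, follows by the projection argument used there and in \cite[Corollary 5.72]{T}. As in those corollaries of \cite{KT}, the pattern begins in copy $0$, and $\E^\sigma_k(\alpha)$ carries the product topology.

\begin{cor}\label{finite}
Let $\sigma(0) = 0$ and $1 \leq k < \omega$, and let $c$ be a finite Souslin measurable colouring of $\E^\sigma_k(\alpha)$. Then every $E \in \E^\sigma_\infty(\alpha)$ has a coarsening $F \in \E^\sigma_\infty(\alpha)$ such that $c$ is constant on $\E^\sigma_k(\alpha) \restriction F$.
\end{cor}

\begin{proof}
Keep the identification above. Since $Q_{\sigma(0)} = \omega$, joining all $G_j$ with $j \geq k$ to $G_0$ defines a continuous map $\pi : \R \to \E^\sigma_k(\alpha)$. By Theorem \ref{main}, $c \circ \pi$ is constant on $[\emptyset, E']$ for some $E' \leq E$ in $\R$. Choose $0 = j_0 < j_1 < \cdots$ with $\sigma(j_i) = \sigma(i)$, omitting infinitely many indices of each type. Form $F \in \R$ by joining the classes of $E'$ with omitted indices to $E'_0$.

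Let $H \in \E^\sigma_k(\alpha) \restriction F$. Its first class contains all the omitted classes. Split off from it a sequence of omitted classes of types $\sigma(k), \sigma(k+1), \dots$ whose minima increase and exceed the minima of the classes of $H$. The result is some $G \in [\emptyset, E']$ with $\pi(G) = H$. So $c(H)$ does not depend on $H$.
\end{proof}

\end{document}
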